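# Free Resolutions of Powers of Fat Point Ideals on $\mathbf P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graded Betti numbers of every ordinary power of a fat point ideal on $\mathbf P^2$ in three cases: points (possibly infinitely near) on a reduced conic, at most six distinct points, and at most eight general points. On a double line these Betti numbers depend on moduli. For arbitrary points of a smooth cubic we determine the powers above their initial degree, up to linear series on the cubic. The ground field is algebraically closed, of any characteristic.

## 1. Introduction

Let $R=k[x,y,z]$ and $\mathfrak m=(x,y,z)$. Let $p_1,\dots,p_r$ be *essentially distinct* points of $\mathbf P^2$ in the sense of Harbourne [14], so each $p_i$ lies on the surface obtained by blowing up its predecessors. Let $X$ be the blowing up of all of them, $E_i\subset X$ the total transform of the $i$th exceptional curve, $e_i$ its class, and $e_0$ the class of a line.

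A fat point subscheme $Z=m_1p_1+\cdots+m_rp_r$ is given by a nonzero divisor $D_Z=\sum m_iE_i$ satisfying the proximity inequalities; equivalently, $te_0-D_Z$ is base point free for large $t$. Its ideal is $I=I_Z=\bigoplus_tH^0(X,te_0-D_Z)$, and $\alpha$ denotes the least degree with $I_\alpha\neq0$. The points *lie on* a curve $g=0$ if $\operatorname{div}_X(g)-\sum E_i$ is effective.

Write $\mathcal S(\mathcal F,e_0)$ for the cokernel of $H^0(\mathcal F)\otimes H^0(e_0)\to H^0(\mathcal F+e_0)$. The main theorem of [14] says that, for points on a conic, $\mathcal S(\mathcal F,e_0)=0$ for every nef class $\mathcal F$. This determines the minimal free resolution of $I$, extending Catalisano's result [3] for smooth conics. Later the resolution of $I$ was found for up to eight general points [8] and for any six distinct points [10].

These results apply to the symbolic powers $I_{nZ}$, but not to the ordinary powers $I^n$, which need not be saturated. Resolutions of $I^n$ have been given for local complete intersections when $n=2$ or $I$ has at most three generators [4], and in particular for the Fermat configurations [18]. On a conic, the powers of radical ideals are studied in [2] when the conic is smooth, and in [6] for two families of points on a pair of lines.

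In this paper both the multiplicities and the exponent $n$ are arbitrary. We prove the following.

* For essentially distinct points on a reduced conic, each $(I^n)_s$ is an explicit complete linear system, and this gives all graded Betti numbers of $I^n$ (Theorem 3.2.2).
* Reducedness is necessary: on a double line, the data which determine the resolution of $I$ do not determine even the Hilbert function of $I^2$ (Example 3.2.4).
* For essentially distinct points on a smooth cubic, the same description of $(I^n)_s$ holds for $s>n\alpha$, outside an explicit set of critical degrees. In those degrees the discrepancy is detected on the cubic (Theorem 3.3.1).
* All graded Betti numbers of $I^n$ are determined for any six distinct points and for up to eight general points (Theorem 3.3.2).

These rest on a theorem for points on a normal crossing curve of any degree $d$ (Theorem 3.1.2). One part of it says that $\mathfrak m^{d-2}\,\overline{I^n}\subset I^n$ for all $n$, where the bar denotes integral closure. The exponent $d-2$ is best possible. Our results for cubics are not complete: we have no general numerical formula in degree $n\alpha$ or in the critical degrees, and we do not compute $\mathcal S(\mathcal F,e_0)$ in any new case.

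We now define the linear systems in question. Let $X'$ be $X$ or a further blowing up. For an effective divisor $B$ on $X'$, regard $H^0(X',se_0-B)$ as the space of forms $f$ of degree $s$ with $\operatorname{div}_{X'}(f)\ge B$. For $t\ge\alpha$, let $D_t$ be the fixed divisor on $X'$ of the space of forms $I_t$. Then $D_t\ge D_{t+1}$, and $D_t=D_Z$ for large $t$. On $X$ we write $D_t=D_Z+N_t$ and $\mathcal M_t=te_0-D_t$, so $N_t$ and $\mathcal M_t$ are the fixed and moving parts of $te_0-D_Z$.

Fix $n\geq1$. For $s\ge n\alpha$, let $\mathfrak b_s\subset\mathcal O_{X'}$ be the base ideal of $(I^n)_s$. Its divisorial part is
$$B_s=\min\{D_{t_1}+\cdots+D_{t_n}\ :\ t_1+\cdots+t_n=s,\ t_i\ge\alpha\},$$
where the minimum is taken coefficient by coefficient. Put $\mathcal H_s=se_0-B_s$. Then $(I^n)_s\subset H^0(X',\mathcal H_s)$, and $\mathcal H_s$ has no fixed components, so it is nef. The problem is to decide when this inclusion is an equality. We treat all degrees at once, on a threefold lying over $\operatorname{Spec}R$.

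## 2. Background on Surfaces and Threefolds

A minimal free resolution of $J=I^n$ has the form $0\to F_2\to F_1\to F_0\to J\to0$. The module $F_1$ is determined by $F_0$, $F_2$ and the Hilbert function of $J$, so the following lemma suffices for computing resolutions. Write $J_s:R_1=\{f\in R_{s-1}:R_1f\subset J_s\}$.

**Lemma 2.1**: *We have $F_0=\bigoplus R[-s]^{\nu_s}$ and $F_2=\bigoplus R[-s-2]^{\sigma_s}$, where*
$$\nu_s=\dim J_s-\dim R_1J_{s-1},\qquad \sigma_s=\dim(J_s:R_1)-\dim J_{s-1}.$$
*If $J_s=H^0(X',\mathcal H_s)$, then $\dim R_1J_s=h^0(\mathcal H_s+e_0)-\dim\mathcal S(\mathcal H_s,e_0)$ and $J_s:R_1=H^0(\mathcal H_s-e_0)$.*

**Proof**: The formula for $\sigma_s$ holds because $\operatorname{Tor}_2(J,k)=\operatorname{Tor}_3(R/J,k)$ is the socle of $R/J$, shifted by 3. For the last claim, note that a general line has no component in common with $B_s$. The rest is immediate. ◇

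A *normal crossing curve* is a reduced curve whose components are smooth and whose singularities are ordinary nodes.

**Lemma 2.2**: *Let $g=0$ be a normal crossing plane curve of degree $d$, and let $S\to\mathbf P^2$ be a sequence of blowings up. Write $\operatorname{div}_S(g)-K_{S/\mathbf P^2}=C_S-A_S$, with $C_S$ and $A_S$ effective and without common components.*

(a) *$C_S$ is a normal crossing curve. It consists of the proper transforms of the components of $g=0$, joined over each node either directly or by a chain of exceptional curves.*

(b) *$h^1(S,A_S+te_0)=0$ for every integer $t$.*

**Proof**: (a) Induct on the number of blowings up. At most two components of $C_S-A_S$ pass through the next center, and the coefficient of the new exceptional curve is the sum of their coefficients minus 1. This is at most 1, with equality exactly when the center is a node of $C_S$.

(b) By (a), sections of $\mathcal O_{C_S}(je_0)$ descend to the plane curve, so they lift to $\mathbf P^2$. Since $h^1(S,je_0)=0$, we get $h^1(S,je_0-C_S)=0$ for all $j$. Now use duality and $K_S+C_S\sim A_S+(d-3)e_0$. ◇

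The next lemma replaces Kawamata–Viehweg vanishing in arbitrary characteristic. It is a form of Ramanujam's connectedness argument, and is essentially contained in Enokizono's work [7].

**Lemma 2.3**: *Let $D$ be an effective divisor on a smooth projective rational surface $S$, having a component $\Gamma_0$ with $\Gamma_0^2>0$. Suppose $D\equiv P+\Delta$, where $P$ is a nef $\mathbf Q$-divisor and the coefficients of $\Delta$ lie in $[0,1)$. Then $h^1(S,K_S+D)=0$.*

**Proof**: We claim there is no divisor $0<B\le D$ with negative definite support such that $(D-B)\cdot\Gamma\le0$ for all components $\Gamma$ of $B$. Given such a $B$, write $B-\Delta=G-G'$, with $G,G'$ effective and without common components. Then $G$ and $B$ have the same support, whereas $(D-B)\cdot G=(P-G+G')\cdot G\ge-G^2>0$. This proves the claim.

By the Hodge index theorem, the connected components of $D$ not containing $\Gamma_0$ are negative definite. So $D$ is connected, by the claim. Choose $A$ maximal with $D_{\rm red}\le A\le D$ and $h^0(\mathcal O_A)=1$, and suppose $B=D-A\ne0$. For each component $\Gamma$ of $B$, maximality and the sequence
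$$0\to\mathcal O_\Gamma(-A)\to\mathcal O_{A+\Gamma}\to\mathcal O_A\to0$$
give $A\cdot\Gamma\le0$. In particular, $\Gamma_0$ is not a component of $B$.

Let $A'$ be the part of $A$ supported on one connected component of $B$. Then $A'$ meets each of its components nonpositively. Since $D$ is connected and $A'\ne A$, it meets one of them negatively. Hence $B$ has negative definite support, contrary to the claim. So $A=D$, and $h^1(K_S+D)=h^1(-D)=h^0(\mathcal O_D)-1=0$. ◇

For a blowing up $S$ of $\mathbf P^2$, let $p:Y_S\to S$ be the line bundle $\mathbf{Spec}\bigoplus_{t\ge0}\mathcal O_S(te_0)$, with zero section $S_0$. It is obtained from $\mathbf A^3=\operatorname{Spec}R$ by blowing up the origin and then a sequence of smooth curves. We have $\mathfrak m\mathcal O_{Y_S}=\mathcal O(-S_0)$ and, for a form $f$,
$$K_{Y_S/\mathbf A^3}=2S_0+p^*K_{S/\mathbf P^2},\qquad \operatorname{div}(f)=(\deg f)S_0+p^*\operatorname{div}_S(f).\tag{1}$$

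Now suppose the points lie on a normal crossing curve $g=0$. Choose $S\to X$ so that the base ideal of every $I_t$, $t\geq\alpha$, is invertible, and so that the divisors $D_t$, $\operatorname{div}_S(g)$ and the exceptional curves are supported on a normal crossing curve $\Theta$. Then
$$I\mathcal O_{Y_S}=\sum_{t\ge\alpha}\mathcal O(-tS_0-p^*D_t),$$
and finitely many summands suffice.

We can make this ideal invertible by repeatedly blowing up intersections of two components of the total transform of $S_0+p^*\Theta$ (see [9]). One treats two summands at a time, and blows up only where neither contains the other. The summands are nested away from $S_0$, so all centers lie over $S_0$. Call the result $\pi:Y\to Y_S$, and put $\mathcal L=I\mathcal O_Y$.

Since $Y$ is obtained from $\mathbf A^3$ by blowing up smooth centers, $H^i(Y,\omega_Y)=0$ for $i>0$. Since the fibers of $Y\to\mathbf A^3$ have dimension at most 2, the functor $H^2(Y,-)$ is right exact on coherent sheaves.

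**Lemma 2.4**: *$H^i(Y,\omega_Y\otimes\mathcal L^j)=0$ for $i>0$ and $j\ge0$.*

**Proof**: As $\mathcal L$ is globally generated, the preceding remarks leave only the case $i=1$, $j\geq1$.

Near a point of $S$, take parameters $\xi,\eta$ with $\Theta\subset\{\xi\eta=0\}$, and a fiber coordinate $w$ on $Y_S$. Then $I^j\mathcal O_{Y_S}$ is a monomial ideal in $\xi,\eta,w$; let $\Pi$ be its Newton polyhedron. Moreover, $\pi$ is an étale base change of a toric morphism.

On the toric model, the part of $H^i(\omega\otimes\mathcal L^j)$ of weight $u$ is the reduced cohomology, in degree $i-1$, of the subcomplex of the fan spanned by the rays $\rho$ with
$$\langle u,\rho\rangle\le\min\langle\Pi,\rho\rangle$$
([5, Theorem 9.1.3], a Čech computation valid over any field). This subcomplex is a deformation retract of the convex set defined by the same inequality. So it is contractible or empty, and it is empty exactly when $u$ is interior to $\Pi$. Thus $R^1\pi_*(\omega_Y\otimes\mathcal L^j)=0$. Also, as in Howald's formula [15], $\pi_*(\omega_Y\otimes\mathcal L^j)$ is generated by the forms
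$$\xi^a\eta^bw^t\,\frac{d\xi}{\xi}\wedge\frac{d\eta}{\eta}\wedge\frac{dw}{w},\qquad(a,b,t)\in\operatorname{int}\Pi.$$

Hence $p_*\pi_*(\omega_Y\otimes\mathcal L^j)=\bigoplus_{t>j\alpha}\mathcal A_t$. Here $\mathcal A_t\subset\mathcal O_S(K_S+te_0)$ is given locally by the pairs $(a,b)$ interior to the slice $\Pi_t$ of $\Pi$ at height $t$. It remains to show $h^1(S,\mathcal A_t)=0$.

For sufficiently divisible $N$, the base ideal of $(I^{jN})_{tN}$ is locally monomial with Newton polygon $N\Pi_t$. Let $\tau:S'\to S$ be a sequence of blowings up of nodes making it invertible, say equal to $\mathcal O(-NB)$. Then $P=te_0-B$ is nef, and comparing monomials gives
$$\mathcal A_t=\tau_*\mathcal O_{S'}(K_{S'}+te_0-\lfloor B\rfloor).$$
Since $B\le j\tau^*D_\alpha$ and $t>j\alpha$, the class $te_0-\lfloor B\rfloor$ has an effective member containing a general line. Lemma 2.3 applies with $\Delta=B-\lfloor B\rfloor$, and the Leray spectral sequence gives $h^1(S,\mathcal A_t)=0$. ◇

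Let $\widehat C\subset Y$ be the proper transform of $p^{-1}(C_S)$, and put $\mathcal W=\omega_Y(\widehat C)$.

**Lemma 2.5**: *$H^i(Y,\mathcal W\otimes\mathcal L^j)=0$ for $i>0$ and $j\ge0$.*

**Proof**: By Lemma 2.2(a), we can order the components of $C_S$ so that each exceptional one meets an earlier one. Add the corresponding components $T$ of $\widehat C$ one at a time. By Lemma 2.4 and adjunction, it suffices to show $H^1(T,\omega_T(\Sigma)\otimes\mathcal L^j)=0$, where $\Sigma$ is cut on $T$ by the earlier components. (There is no $H^2$, since $T\to\mathbf A^3$ has fibers of dimension at most 1.)

The curve $\Sigma$ consists of proper transforms of fibers of $p$, so it has no complete component. Either $T$ is birational to its image in $\mathbf A^3$, or $T$ is fibered over a line and $\Sigma$ contains a section. In both cases $D\cdot(D-\Sigma)<0$ for every nonzero effective divisor $D$ on $T$ with complete support.

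So some component $\Gamma$ of $D$ has $(D-\Sigma)\cdot\Gamma<0$. Then $\omega_T(\Sigma-D+\Gamma)\otimes\mathcal L^j$ has degree greater than $2p_a(\Gamma)-2$ on $\Gamma$. By induction on $D$, we get $H^1(D,\omega_T(\Sigma)\otimes\mathcal L^j)=0$. The theorem on formal functions finishes the proof. ◇

## 3. Resolutions

Throughout this section, except in Example 3.2.4, the points lie on a normal crossing curve $g=0$ of degree $d\ge2$. We call a further blowing up $X'\to X$ *admissible* if the additional points also lie on this curve. Equivalently, each center lies on the curve $C_S$ of the surface $S$ reached so far. We write $C$ for $C_{X'}$.

### 3.1. Points on a curve of any degree

Let $v$ be a divisorial valuation of $k(x,y,z)$ centered at $\mathfrak m$. Let $k_v$ be the order along $v$ of the relative canonical divisor over $\mathbf A^3$, and put
$$\delta(v)=k_v+1-v(g)+(d-3)v(\mathfrak m).$$
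The center of $v$ on $Y_{X'}$ lies in the zero section, so we regard it as a subvariety of $X'$.

**Lemma 3.1.1**: *Let $X'$ be admissible, and let $c\subset X'$ be the center of $v$.*

(a) *We have $\delta(v)\ge0$. If $c$ is a curve not contained in $C$, or a point other than a node of $C$, then $\delta(v)\ge1$. If $c$ is a point not on $C$, then $\delta(v)\ge2$.*

(b) *If $\mathfrak b_s$ is invertible at the generic point of $c$ (as it is unless $c$ is a point), then $v(f)\ge nv(I)$ for all $f\in H^0(X',\mathcal H_s)$.*

**Proof**: (a) Let $a$ be 1 plus the order along $v$ of the relative canonical divisor over $Y_{X'}$. Let $w$ and $\gamma$ be local equations of the zero section and of $C$. By (1), $\delta(v)=a-v(w)-v(\gamma)$. Logarithmic forms have at most simple poles, so $a\ge\sum v(u_i)$ for any regular system of parameters $u_i$ at the center. Choose one containing $w$ and equations for the branches of $C$ through $c$. Each remaining parameter contributes at least 1 to $\delta(v)$.

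(b) Some $f_0\in(I^n)_s$ generates $\mathfrak b_s$ at the generic point of $c$. Then $f/f_0$ is regular there, so $v(f)\ge v(f_0)\ge nv(I)$. ◇

Recall that the Rees valuations of $I$ are given by the components of the divisor of $I$ on its normalized blowing up. An element $f$ lies in $\overline{I^n}$ if and only if $v(f)\ge nv(I)$ for all of them [19].

The proof below uses the Koszul complex as Lipman does for adjoint ideals [16]. That argument lowers the exponent only to 2. For the last step we use that $I$ is saturated. Unmixed parts play a similar role in the Briançon–Skoda theorem of Aberbach and Huneke [1].

**Theorem 3.1.2**: *Let $Z$ be supported at essentially distinct points of a normal crossing curve of degree $d\ge2$, and let $n\ge1$.*

(a) *Let $f\in I_{nZ}$. If $v(f)+\delta(v)>nv(I)+(d-3)v(\mathfrak m)$ for every divisorial valuation $v$ centered at $\mathfrak m$, then $f\in I^n$.*

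(b) *Every Rees valuation $v$ of $I$ centered at $\mathfrak m$ satisfies $\delta(v)\le1+(d-3)v(\mathfrak m)$.*

(c) *$\mathfrak m^{d-2}\,\overline{I^n}\subset I^n$.*

**Proof**: Identify $\mathcal W$ with the sheaf of rational functions $\mathcal O_Y(K_{Y/\mathbf A^3}+\widehat C)$, and put $W_n=H^0(Y,\mathcal W\otimes\mathcal L^n)$. We first prove
$$gW_n\subset I^n.\tag{2}$$

Let $U\subset Y$ be the complement of the fiber over the origin, so $U=\mathbf{Spec}\bigoplus_{t\in\mathbf Z}\mathcal O_S(te_0)$. On $U$ we have $\mathcal L=p^*\mathcal O(-D_Z)$ and, by (1), $g\mathcal W=p^*\mathcal O(A_S)$. Because the points lie on $g=0$, the divisor $A_S$ is exceptional over $X$. With Lemma 2.2(b), this gives
$$gH^0(U,\mathcal W\otimes\mathcal L^n)=H^0(U,\mathcal L^n)=I_{nZ},\qquad H^1(U,\mathcal W)=0.\tag{3}$$
In particular, (2) holds for $n=1$.

Next we claim that the restriction
$$H^2(Y,\mathcal W\otimes\mathcal L^{-1})\to H^2(U,\mathcal W\otimes\mathcal L^{-1})\tag{4}$$
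is zero. Suppose a class $\theta$ has nonzero restriction. On $U$, both $\mathcal W\otimes\mathcal L^{-1}$ and $\omega_Y$ are pulled back from $S$. Serre duality on $S$, applied degree by degree, therefore gives a section $h\in H^0(U,\mathcal L(-\widehat C))$ with $h\,\theta|_U\ne0$ in $H^2(U,\omega_Y)$. By (3), $h\in I$, so $h$ extends to a section of $\mathcal L$ on $Y$. The extension vanishes on $\widehat C$, since $\widehat C\cap U$ is dense in $\widehat C$. Thus $h\theta$ is defined in $H^2(Y,\omega_Y)=0$, a contradiction.

Let $V\subset I$ be a finite dimensional space of generators, and let $\mathcal V$ be the kernel of $V\otimes\mathcal O_Y\to\mathcal L$. For each $i\geq1$ there is an exact sequence
$$0\to\textstyle\bigwedge^i\mathcal V\to\bigwedge^iV\otimes\mathcal O_Y\to\bigwedge^{i-1}\mathcal V\otimes\mathcal L\to0.$$
Let $n\ge2$ and $h\in W_n$. The sequences for $i=1,2$ give coboundaries
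$$h'\in H^1(Y,\mathcal V\otimes\mathcal W\otimes\mathcal L^{n-1}),\qquad h''\in H^2(Y,\textstyle\bigwedge^2\mathcal V\otimes\mathcal W\otimes\mathcal L^{n-2}).$$
By the sequence for $i=3$ and right exactness, $h''$ comes from $\bigwedge^3V\otimes H^2(Y,\mathcal W\otimes\mathcal L^{n-3})$.

If $n=2$, the vanishing of (4) gives $h''|_U=0$. Since $H^1(U,\mathcal W)=0$, also $h'|_U=0$. Hence $h\in V\cdot H^0(U,\mathcal W\otimes\mathcal L)$, and $gh\in I^2$ by (3). If $n\ge3$, Lemma 2.5 gives first $h''=0$ and then $h'=0$, so $h\in V\cdot W_{n-1}$. Now (2) follows by induction.

(a) The hypothesis says that $v(f/g)+k_v\ge nv(I)$ for all $v$, in particular for those given by the components of $Y\setminus U$. With (3), this shows $f/g\in W_n$. Apply (2).

(b) The morphism $\psi$ from $Y$ to the normalized blowing up of $I$ is an isomorphism over the generic point of the divisor of $v$. For large $n$ the sheaf $\psi_*(\mathcal W\otimes\mathcal L^n)$ is globally generated, so some $h\in W_n$ has $v(h)+k_v=nv(I)$. By (2), $v(g)+v(h)\ge nv(I)$. Thus $k_v\le v(g)$, which is the assertion.

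(c) We have $\overline{I^n}\subset H^0(U,\mathcal L^n)=I_{nZ}$, so this follows from (a) and $\delta(v)\ge0$. ◇

**Corollary 3.1.3**: *Let $X'$ be admissible. Suppose that either $d=2$ and $\mathfrak b_s$ is invertible at the nodes of $C$, or $d=3$ and $\mathfrak b_s$ is invertible at all points of $C$. Then $H^0(X',\mathcal H_s)\subset\overline{I^n}$.*

**Proof**: Let $f\in H^0(X',\mathcal H_s)$, and let $v$ be a Rees valuation. If $v$ is not centered at $\mathfrak m$, then $v(f)\ge nv(I)$ because $f\in I_{nZ}=H^0(U,\mathcal L^n)$. Otherwise Theorem 3.1.2(b) gives $\delta(v)\le0$ if $d=2$, and $\delta(v)\le1$ if $d=3$. By Lemma 3.1.1(a), $\mathfrak b_s$ is invertible at the generic point of the center of $v$. Now use Lemma 3.1.1(b). ◇

**Example 3.1.4**: The exponent in Theorem 3.1.2(c) cannot be lowered for any $d\ge3$. In characteristic 0, let $I$ be generated by the $2\times2$ minors of a matrix with first row $(x,y,z)$ and general second row of degree $d-1$. Then $Z$ consists of $d^2-d+1$ reduced points, which lie on a smooth curve $g=0$ of degree $d$.

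The minors define a morphism $X\to\mathbf P^2$ of degree $d-1$. Let $k'\subset k(X)$ be the function field of the target. For large $n$, the space $g^{-n}(\overline{I^n})_{nd}=g^{-n}H^0(X,n\mathcal M_d)$ spans $k(X)$ over $k'$. On the other hand, the linear syzygy of the minors makes $x,y,z$ dependent over $k'$. So $(I^n)_{nd+d-3}=R_{d-3}(I_d)^n$ spans a $k'$-space of dimension at most $d-2$. Hence $z^{d-3}\,\overline{I^n}\not\subset I^n$. ◇

### 3.2. Points on a conic

By adding points of multiplicity 0, we may assume $r\ge2$. We use the following facts from [14, Lemma 3.1.1 and Theorem 3.1.2], valid on any blowing up of at least two points of a conic.

* A nef class $\mathcal F$ is base point free, has $h^1=h^2=0$, and satisfies $\mathcal S(\mathcal F,e_0)=0$.
* The effective classes are generated by the negative curves, meaning the irreducible curves of negative self-intersection.

Consequently, $h^0$ and the fixed part of any class are computed by repeatedly subtracting negative curves which meet it negatively.

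**Lemma 3.2.1**: *Let $d=2$ and let $X'$ be admissible. A negative curve not contained in $C$ passes through no node of $C$. Blowing up a node of $C$ does not change the set of negative curves not contained in $C$.*

**Proof**: We have $-K_{X'}=C+e_0$, so by adjunction a negative curve $\Gamma$ satisfies $\Gamma\cdot C+\Gamma\cdot e_0\le1$. This proves the first claim. Now let $\Gamma\not\subset C$ be an irreducible curve through a node. It is not negative, so $\Gamma\cdot e_0\ge1$. After the node is blown up, its proper transform meets the new exceptional curve, which is a component of $C$. By the same inequality, that transform is not negative. ◇

On $X$ we have
$$\mathfrak b_s=\mathcal O(-nD_Z)\cdot\sum_{t_1+\cdots+t_n=s}\mathcal O(-N_{t_1}-\cdots-N_{t_n}).$$
The components of each $N_t$ are negative curves. So, by Lemma 3.2.1, at a node of $C$ the sum is a monomial ideal in the equations of the two branches. It is the unit ideal for large $s$. Therefore finitely many blowings up of nodes, dictated by the coefficients of the $N_t$, give an admissible $X'$ on which every $\mathfrak b_s$ is invertible at the nodes of $C$. For a smooth conic, $X'=X$.

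**Theorem 3.2.2**: *Let $Z$ be supported at essentially distinct points of a reduced conic, let $n\ge1$, and let $X'$ be as above. Then $(I^n)_s=H^0(X',\mathcal H_s)$ for all $s\ge n\alpha$. The minimal free resolution of $I^n$ is*
$$0\to\bigoplus_{s\ge n\alpha}R[-s-2]^{\sigma_s}\to F_1\to\bigoplus_{s\ge n\alpha}R[-s]^{\nu_s}\to I^n\to0,$$
*where*
$$\nu_s=h^0(\mathcal H_s)-h^0(\mathcal H_{s-1}+e_0),\qquad\sigma_s=h^0(\mathcal H_s-e_0)-h^0(\mathcal H_{s-1}),$$
*and the terms involving $\mathcal H_{n\alpha-1}$ are read as 0. In particular, the graded Betti numbers of $I^n$ depend only on $n$, the multiplicities $m_i$, and the classes on $X$ of the negative curves and of the components of $C$.*

**Proof**: By Corollary 3.1.3 and Theorem 3.1.2(c),
$$(I^n)_s\subset H^0(X',\mathcal H_s)\subset\overline{I^n}=I^n.$$
Since $X'$ is again a blowing up of points of a conic and $\mathcal H_s$ is nef, $\mathcal S(\mathcal H_s,e_0)=0$. Lemma 2.1 now gives the formulas.

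The listed data determine the $N_t$, hence the sequence of blowings up $X'\to X$ and the classes $\mathcal H_s$. By Lemma 3.2.1 they also determine the negative curves on $X'$, and hence $h^0$ of every class on $X'$. ◇

**Example 3.2.3**: We resolve the square of the ideal used as the example for conics in [14]. Two lines meet at $p_1$. The points $p_2,p_3,p_4$ lie on the first, $p_5$ lies on the second, and $p_6$ is infinitely near $p_5$ along the second. Let $Z=3p_1+2p_2+2p_3+p_4+3p_5+2p_6$, and let $L_1,L_2\subset X$ be the proper transforms of the lines.

From [14] we have $\alpha=5$, $N_5=L_1+2L_2$, $N_6=N_7=L_1+L_2$ and $N_8=0$. Since $L_1$ and $L_2$ are disjoint, we may take $X'=X$. For $n=2$, write $B_s=2D_Z+aL_1+bL_2$. We find:

| $s$ | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|
| $(a,b)$ | (2,4) | (2,3) | (2,2) | (1,2) | (1,1) | (1,1) | (0,0) |
| $h^0(\mathcal H_s-e_0)$ | 1 | 7 | 14 | 23 | 34 | 47 | 61 |
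| $h^0(\mathcal H_s)$ | 6 | 14 | 23 | 34 | 47 | 61 | 78 |
| $h^0(\mathcal H_s+e_0)$ | 12 | 22 | 33 | 46 | 61 | 76 | 96 |

Thus the resolution of $I^2$ has
$$\begin{aligned}F_0&=R[-10]^6\oplus R[-11]^2\oplus R[-12]\oplus R[-13]\oplus R[-14]\oplus R[-16]^2,\\F_1&=R[-11]^6\oplus R[-12]^3\oplus R[-13]\oplus R[-14]\oplus R[-15]\oplus R[-17]^2,\\F_2&=R[-12]\oplus R[-13].\end{aligned}$$
◇

**Example 3.2.4**: The last assertion of Theorem 3.2.2 fails for a double line. Let $y_1,\dots,y_6\in k[y,z]$ be pairwise independent linear forms. Let $I$ be the intersection of the six complete ideals
$$(x,y_i)^3(x,y_i^2)\ \ (i=1,2),\qquad(x^2,y_i)^2\ \ (i=3,4),\qquad(x,y_i)(x^3,x^2y_i,y_i^2)\ \ (i=5,6).$$
Their base points have multiplicities $(4,1)$, $(2,2)$ and $(3,1,1)$, respectively. Along the corresponding exceptional curves, $\sum E_i$ has coefficients $(1,2)$, $(1,2)$ and $(1,2,4)$, while $x^2$ has orders $(2,4)$, $(2,2)$ and $(2,2,4)$. So the points lie on the conic $x^2=0$.

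By [14, Lemma 3.1.1(a)], the negative curves are the components of the $E_i$ and the proper transforms of $x=0$ and of $y_i=0$ for $i\ge3$. Their classes do not depend on the choice of the $y_i$.

Put $a=y_1y_2$, $b=y_3y_4$ and $c=y_5y_6$. Then
$$I=(a^5b^2c^3,\ xa^3b^2c^2,\ x^2a^2bc^2,\ x^3abc,\ x^4).$$
Write $I^2=\bigoplus_jx^j\mathfrak a_j$, with $\mathfrak a_j\subset k[y,z]$. For $j\ne4$, the ideal $\mathfrak a_j$ is generated by at most two monomials in $a,b,c$, so its Hilbert function does not depend on the $y_i$. However, $\mathfrak a_4=a^4b^2c^3\cdot(a,b,c)$. Hence $\dim(I^2)_{24}$ drops by one when the three quadratic forms $a,b,c$ are chosen in a pencil. ◇

### 3.3. Points on a cubic

Now let $g=0$ be a smooth cubic, so that $C$ is its proper transform. Let $X'$ be obtained from $X$ by repeatedly blowing up points of $C$ at which some $\mathfrak b_s$ is not invertible. This process stops, since there are only finitely many distinct $\mathfrak b_s$ and each has finitely many base points. Fixed parts and $h^0$ of all classes on such a surface are computed in [11] from the kernel of $\operatorname{Cl}(X')\to\operatorname{Cl}(C)$.

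Let $\kappa(t)$ be the multiplicity of $C$ in $D_t$, and let $\beta$ be the least $t\ge\alpha$ with $\kappa(t)=0$. Let $\check\kappa$ be the largest convex function on $[\alpha,\infty)$ bounded above by $\kappa$ at the integers. The multiplicity of $C$ in $B_s$ is at least $n\check\kappa(s/n)$. We call $s$ *critical* if equality holds and $n\alpha<s\le n\beta$. In particular, there are no critical degrees unless $g$ divides every form in $I_\alpha$.

**Theorem 3.3.1**: *Let $Z$ be supported at essentially distinct points of a smooth cubic, and let $s>n\alpha$. Then*
$$H^0(X',\mathcal H_s-C)\subset(I^n)_s\subset H^0(X',\mathcal H_s),$$
*so $(I^n)_s$ is determined by its image in $H^0(C,\mathcal H_s)$. If $s$ is not critical, then $(I^n)_s=H^0(X',\mathcal H_s)$.*

**Proof**: Suppose $f\in H^0(X',\mathcal H_s)$ is not in $I^n$. By Corollary 3.1.3, $f\in\overline{I^n}$. So by Theorem 3.1.2(a) there is a valuation $v$ with $\delta(v)=0$ and $v(f)=nv(I)$.

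By Lemma 3.1.1(a), the center of $v$ is $X'$ or $C$. Hence on forms $v=\lambda\deg+\mu\operatorname{ord}_C$, with $\lambda>0$ and $\mu\ge0$, and $v(I)=\min_t(\lambda t+\mu\kappa(t))$. We have $\mu>0$, since otherwise $s=n\alpha$. Moreover,
$$\lambda s+\mu\operatorname{ord}_C(f)=nv(I)\le\lambda s+\mu n\check\kappa(s/n).$$
Thus $\operatorname{ord}_C(f)$, the multiplicity of $C$ in $B_s$, and $n\check\kappa(s/n)$ are all equal. Also $\lambda s\le nv(I)\le n\lambda\beta$. So $s$ is critical and $f\notin H^0(X',\mathcal H_s-C)$. ◇

We apply this to small numbers of points. Points on a conic are covered by Theorem 3.2.2. The ideal of eight reduced general points has three generators and defines a local complete intersection, so its powers are resolved in [4]. The next theorem treats the remaining cases. We use the convention that $\binom a2=0$ for $a<2$.

**Theorem 3.3.2**: *Let $p_1,\dots,p_r$ be six distinct points not on a conic, or seven or eight general points, and assume $Z\ne p_1+\cdots+p_8$. Put $\mathcal M=\mathcal M_\alpha$ and $J=I^n$. Then $J_s=H^0(X,\mathcal H_s)$ for all $s>n\alpha$. The same holds for $s=n\alpha$, apart from the following two cases, in both of which $J_{n\alpha}:R_1=0$.*

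(a) *If $\mathcal M^2=-K_X\cdot\mathcal M=2$, then $\dim J_{n\alpha}=\binom{n+2}2$ and $\dim R_1J_{n\alpha}=3\binom{n+2}2-\binom{n+4-\mathcal M\cdot e_0}2$.*

(b) *If $r=8$ and $\mathcal M=-2K_X$, then $\dim J_{n\alpha}=(n+1)^2$ and $\dim R_1J_{n\alpha}=2n^2+7n+3$.*

*Consequently, all graded Betti numbers of $I^n$ are determined by $n$, the $m_i$ and the classes of the negative curves on $X$.*

**Proof**: Here $-K_X$ is nef and big, and its general member is smooth. Every nef class has $h^1=0$, and is base point free unless it is $-K_X$ with $r=8$ (see [13]).

That class is not one of the $\mathcal M_t$. If it were, then $N_t=0$, because $h^0(-K_X+E)=3>h^0(-K_X)$ for every exceptional curve $E$; so $Z=p_1+\cdots+p_8$. Hence the $\mathfrak b_s$ are invertible outside finitely many points, all lying on negative curves.

A general member of $|-K_X|$ avoids these points. Indeed, $|-K_X|$ has a base point only if $r=8$, and that point lies on no exceptional curve $E$, since $-K_X-E$ is not effective. Taking $C$ general, we have $X'=X$ and $\beta=\alpha$. Theorem 3.3.1 now gives the first claim.

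Let $W=H^0(X,\mathcal M)$, so that $J_{n\alpha}$ is the span $W^n$ of the $n$-fold products in $H^0(X,n\mathcal M)$. This is the whole space if $\mathcal M^2=0$, since $\mathcal M$ is then a multiple of a pencil of rational curves. It is also the whole space if $\mathcal M^2>0$ and $-K_X\cdot\mathcal M\ge3$, since such a nef class is normally generated [12, Proposition 3.1].

By the Hodge index theorem and Riemann–Roch, the remaining classes are:

* $-K_X$ with $r=7$;
* $-K_X+E$ with $r=8$ and $E$ an exceptional curve;
* $-2K_X$ with $r=8$.

The first two give case (a), and the third gives case (b). The morphism $\phi$ defined by $W$ has degree 2, onto a plane in (a) and onto a quadric cone in (b). This gives $\dim W^n$. It also gives $J_{n\alpha}:R_1=0$, since a nonzero element would make $\phi$ birational.

We claim that no $E_i$ maps with degree 2 onto its image. If $\mathcal M$ is ample, such an $E_i$ would be the whole preimage of its image, contradicting $E_i^2<0$. If $\mathcal M=-K_X+E$, we would have $\phi^*\phi(E_i)=E_i+cE\sim j\mathcal M$, with $c=E_i\cdot E$ and $j>0$. Then $1+c=2j$ and $c^2-1=2j^2$, so $c=3$ and $\phi(E_i)$ is a smooth conic. But $\mathcal M-2E$ is not effective, so the pullback of any line through the point $\phi(E)$ contains $E$ exactly once. The same is then true of any curve smooth at that point. This contradiction proves the claim.

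It follows that all but finitely many fibers of $\phi$ embed in the original plane as schemes of length 2, and so are separated by $R_1$. Thus $R_1\otimes\mathcal O\to\phi_*\mathcal O_X(e_0)$ has cokernel of finite length. Hence $R_1W^n$ has bounded codimension in $H^0(X,n\mathcal M+e_0)$, which has dimension
$$\tfrac12\mathcal M^2n^2+(\mathcal M\cdot e_0+1)n+3.\tag{5}$$

In case (a), $\bigoplus W^n$ is a polynomial ring $A$ in three variables. In case (b), it is the even part of a polynomial ring $A\subset\bigoplus_jH^0(X,-jK_X)$ with generators of degrees $1,1,2$. In either case the relations among $x,y,z$ over $A$ form a reflexive module of rank 1. This module is therefore free, on a generator of some degree $l$. So $\dim R_1W^n$ equals
$$3\binom{n+2}2-\binom{n+2-l}2\ \text{ in (a)},\qquad 3(n+1)^2-\dim A_{2n-l}\ \text{ in (b)}.$$
Comparing linear terms with (5) gives $l=\mathcal M\cdot e_0-2$ in (a) and $l=3$ in (b). These are the stated formulas.

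Finally, $\dim\mathcal S(\mathcal H,e_0)$ is known for every nef class $\mathcal H$ on $X$. For six points the multiplication map has maximal rank [10, Theorem 3.1], and for seven or eight general points its rank is computed in [8]. So Lemma 2.1 gives all the Betti numbers. ◇

**Example 3.3.3**: Theorem 3.3.1 can also be used when there are critical degrees. Let $Z=m(p_1+\cdots+p_{12})$, with the points on a smooth cubic and $\operatorname{Cl}(X)\to\operatorname{Cl}(C)$ injective. The resolution of $I$ is given in [14, Section 3.2.1].

There one finds $\alpha=3m$ and $N_t=\kappa(t)C$, where $\kappa(3m)=m$ and $\kappa(t)=\max(0,4m+1-t)$ for $t>3m$. Each nonzero $\mathcal M_t$ is base point free, and cuts a complete linear series of degree at least 3 on $C$. Products of such series are complete [17]. So $X'=X$, and $(I^n)_s=H^0(X,\mathcal H_s)$ for every $s\ge3mn$.

Put $c_j=\lceil j/m\rceil$ and $s_j=3mn+j+c_j$. Then $\mathcal H_s=(s-3mn)e_0+jC$, where $j\le mn$ is the largest index with $s_j\le s$. By [14, Section 3.2.1], $h^1(\mathcal H_s)$, $h^1(\mathcal H_s+e_0)$ and $\mathcal S(\mathcal H_s,e_0)$ all vanish.

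If $s=s_j$ with $j\ge1$, then $\mathcal H_s=\mathcal H_{s-1}+e_0+C$ and $\mathcal H_s\cdot C=3c_j$. Restricting to $C$ gives $\nu_s=3c_j$ and $\sigma_s=3c_j-3$. For all other $s>3mn$ we have $\mathcal H_s=\mathcal H_{s-1}+e_0$, so $\nu_s=\sigma_s=0$. Hence the minimal free resolution of $I^n$ is
$$0\to\bigoplus_{j=1}^{mn}R[-s_j-2]^{3c_j-3}\to\bigoplus_{j=1}^{mn}R[-s_j-1]^{6c_j-3}\to R[-3mn]\oplus\bigoplus_{j=1}^{mn}R[-s_j]^{3c_j}\to I^n\to0.$$
For $n=1$ this is the resolution found in [14]. ◇
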